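\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,times}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Hk}{\mathcal{H}_k}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\MMD}{\mathrm{MMD}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\title{When Does Maximum Mean Discrepancy\\ Metrise Weak Convergence?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterise the kernels on a Polish space whose Maximum Mean Discrepancy (MMD) metrises weak convergence of probability measures. The problem was posed by Sriperumbudur et al.\ in 2010 and, for functional data, by Wynne and Duncan in 2020. A bounded continuous kernel metrises weak convergence if and only if it is characteristic and no sequence of probability measures escaping from the space converges in MMD to a signed measure of mass one. We give a dual form of this criterion, a spectral form for translation invariant kernels on $\R^d$, and applications to kernels on function spaces. We then prove that no test of the customary kind can replace these criteria. Metrisation is a Borel property of the kernel if and only if the space is compact, and it is complete coanalytic already for real analytic, translation invariant, characteristic kernels on the line.
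\end{abstract}

\section{Introduction}\label{sec:intro}

Maximum Mean Discrepancy compares two probability measures by embedding them in a reproducing kernel Hilbert space (RKHS) and measuring the distance between the images. It is the statistic of the kernel two-sample test \cite{Gretton}, and it is also used to fit generative models and to assess samplers. It asks nothing of the sample space except a kernel, which makes it attractive when each observation is a curve or an image. Wynne and Duncan \cite{WD} developed this setting and proved that squared-exponential kernels on Hilbert spaces are \emph{characteristic}, so that the MMD vanishes only when the two laws agree. Ziegel, Ginsbourger and D\"umbgen \cite{ZGD} extended this to signed measures and to further spaces.

Being characteristic says nothing about laws whose MMD is merely small. For that one needs convergence in MMD to coincide with weak convergence, in which case the kernel is said to \emph{metrise weak convergence}. This property lets a small MMD be read as a good fit. It also decides whether a kernel test has power uniformly over the alternatives at a fixed distance from a given law, see Proposition \ref{prop:test}.

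The study of metrising kernels goes back to Guilbart \cite{Guilbart}, who showed that they exist. Sriperumbudur et al.\ \cite{SGFSL} gave sufficient conditions on compact spaces and on $\R^d$, and asked for a characterisation on non-compact spaces. A sufficient condition on locally compact spaces followed in \cite{Sri16}. It was claimed in \cite{SGS} that on such spaces every bounded, continuous, characteristic kernel metrises weak convergence. Simon-Gabriel et al.\ \cite{SGBSM} showed that this holds on compact spaces but not in general. On locally compact, non-compact spaces they proved that a continuous kernel whose RKHS functions vanish at infinity metrises weak convergence exactly when it separates all finite signed measures. They also showed that, without the vanishing assumption, this condition is neither necessary nor sufficient.

On an infinite dimensional Banach space no non-zero continuous function vanishes at infinity, so that theorem does not reach functional data. Chevyrev and Oberhauser \cite{CO} found a characteristic kernel on a path space that fails to metrise weak convergence. Wynne and Duncan proved equivalence of the two modes of convergence for sequences known to be tight, and left the characterisation over Polish spaces open \cite[Section 6.3]{WD}. Since then Barp et al.\ \cite{Barp} have given a sufficient condition, and separate necessary conditions, for an MMD to control convergence to a fixed target. Modeste and Dombry \cite{MD} have classified the translation invariant MMDs on $\R^d$ and compared them with Wasserstein distances.

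We have two goals. The first is to solve the characterisation problem on every Polish space, with no side condition on the kernel. The second is to decide whether the solution can be made as simple as the test for a translation invariant kernel on $\R^d$ to be characteristic, namely full support of its spectral measure \cite[Theorem 9]{SGFSL}. We prove that it cannot. Our contributions are the following.

\begin{enumerate}
\item We give two necessary and sufficient conditions for metrisation on an arbitrary Polish space, one in terms of escaping mass and one in terms of one-sided approximation by RKHS functions (Theorems \ref{thm:escape} and \ref{thm:dual}). We use them to classify the main kernels proposed for functional data.
\item For translation invariant kernels on $\R^d$ we give a spectral characterisation. Apart from full support, only the null sets of the spectral measure near the origin matter (Theorem \ref{thm:spectral} and Corollary \ref{cor:spectral}).
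\item We prove that metrisation is not a Borel property of the kernel on any non-compact Polish space. On Euclidean and Hilbert spaces this remains true among real analytic, translation invariant, characteristic kernels (Theorems \ref{thm:polish} and \ref{thm:stationary}).
\end{enumerate}

Section \ref{sec:prelim} fixes notation and relates metrisation to testing. Section \ref{sec:char} contains the general characterisations, which Section \ref{sec:function} applies to function spaces. Section \ref{sec:spectral} treats translation invariant kernels and Section \ref{sec:complexity} the non-existence of Borel criteria. Section \ref{sec:conclusion} concludes. Proofs are in the Appendix, and borrowed ideas are credited next to the results that use them.

\section{Maximum Mean Discrepancy and Weak Convergence}\label{sec:prelim}

\subsection{Kernels and Mean Embeddings}

Throughout, $\X$ is a Polish space and $\PP$ is its set of Borel probability measures with the weak topology. We fix a metric $d_w$ for this topology and write $\nu f=\int f\,d\nu$. A kernel is a symmetric positive semi-definite function $k\colon\X\times\X\to\R$, and $\Hk$ is its RKHS. \emph{All kernels are bounded and continuous} unless stated otherwise. Nothing is lost by this. A kernel that embeds all of $\PP$ is bounded \cite[Proposition 2]{SGFSL}, and metrising the convergence of Dirac measures forces continuity.

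The mean embedding of a finite signed measure $\nu$ is $\Phi_k\nu=\int k(\cdot,x)\,d\nu(x)$. It satisfies $\nu h=\langle h,\Phi_k\nu\rangle$ for $h\in\Hk$. We put
\[
\norm{\nu}_k^2=\norm{\Phi_k\nu}_{\Hk}^2=\iint k\,d\nu\,d\nu,\qquad \MMD_k(P,Q)=\norm{P-Q}_k .
\]
The kernel is \emph{characteristic} if $\Phi_k$ is injective on $\PP$, or equivalently on the signed measures of mass zero. It is \emph{integrally strictly positive definite} (ISPD) if $\Phi_k$ is injective on all finite signed measures.

We use two facts from \cite[Section 6.3]{WD} without further comment. Weak convergence implies convergence in MMD. If $k$ is characteristic, a \emph{tight} sequence that converges to $P$ in MMD converges to $P$ weakly.

\begin{definition}
A kernel $k$ controls $P\in\PP$ if every sequence in $\PP$ with $\norm{P_n-P}_k\to0$ converges weakly to $P$. It metrises weak convergence if it controls every $P\in\PP$.
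\end{definition}

\subsection{Uniform Power of the Two-Sample Test}

Let $\bar P_n,\bar Q_n$ be the empirical measures of independent samples of size $n$ from $P$ and $Q$. Let $\kappa=\sup_xk(x,x)>0$ and $\alpha\in(0,1)$. Consider the test with a distribution-free threshold that rejects $P=Q$ when $\norm{\bar P_n-\bar Q_n}_k^2>2\kappa/(\alpha n)$.

\begin{proposition}\label{prop:test}
This test has level $\alpha$. If $k$ controls $P$, then for every $\varepsilon>0$ its power tends to one uniformly over $\{Q\colon d_w(P,Q)\ge\varepsilon\}$. Otherwise there is an $\varepsilon>0$ for which the infimum of its power over this set is at most $\alpha$ for every $n$.
\end{proposition}

\section{Metrisation on Polish Spaces}\label{sec:char}

\subsection{Escaping Mass}

In a function space mass can be lost without moving far, for instance into ever higher frequencies. The next definition covers this as well as ordinary escape to infinity.

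\begin{definition}
A sequence $(Q_n)$ in $\PP$ escapes if for every compact $K\subset\X$ and every $\eta>0$ there is an open set $U\supset K$ with $\limsup_nQ_n(U)\le\eta$.
\end{definition}

On a locally compact space this just says that $Q_n(K)\to0$ for every compact $K$.

\begin{theorem}\label{thm:escape}
A kernel $k$ on a Polish space $\X$ metrises weak convergence if and only if it is characteristic and there is no escaping sequence $(Q_n)$ and finite signed measure $\nu$ such that
\[
\nu(\X)=1\quad\text{and}\quad\norm{Q_n-\nu}_k\to0 .
\]
\end{theorem}

On a compact space nothing escapes, and the condition reduces to being characteristic. On a locally compact space it can be read from the behaviour of RKHS functions at infinity.

\begin{corollary}\label{cor:lc}
Let $\X$ be locally compact and not compact. Then $k$ metrises weak convergence if and only if it is characteristic and for every finite signed measure $\nu$ with $\nu(\X)=1$ there is an $h\in\Hk$ with $\nu h>\limsup_{x\to\infty}h(x)$.
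\end{corollary}

If all functions in $\Hk$ vanish at infinity, the last condition says that $\Phi_k\nu\neq0$ whenever $\nu(\X)\ne0$. Corollary \ref{cor:lc} then becomes the ISPD criterion of \cite{SGBSM}.

\subsection{One-Sided Approximation}

The second characterisation works one target, or one family of targets, at a time. Write $\Hk+\R$ for the sums of an RKHS function and a constant.

\begin{theorem}\label{thm:dual}
Let $\KK\subset\PP$ be non-empty, convex and compact, for example a single measure. The following are equivalent.
\begin{enumerate}
\item[(a)] The kernel $k$ controls every $P\in\KK$.
\item[(b)] For every bounded continuous $f$ and every $\varepsilon>0$ there is an $h\in\Hk+\R$ with $h\ge f$ on $\X$ and $P(h-f)\le\varepsilon$ for all $P\in\KK$.
\item[(c)] If $P\in\KK$, $P_n\in\PP$ and $\Phi_kP_n\to\Phi_kP$ pointwise, then $P_n\to P$ weakly.
\end{enumerate}
\end{theorem}

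Thus $k$ metrises weak convergence exactly when $\Hk+\R$ approximates bounded continuous functions \emph{from above} in $L^1(P)$ for every $P$. The proof is a separation argument of a kind familiar from Korovkin theory \cite{AC}. It is close to the duality for MMD balls of Zhu et al.\ \cite{Zhu}. Barp et al.\ \cite{Barp} showed that a related domination of indicator functions is sufficient for tightness.

\begin{remark}
For a single target, the proof that (a) and (b) are equivalent uses neither boundedness nor continuity of $k$. It applies to any measurable kernel, Stein kernels included, once $\PP$ is replaced by the measures that integrate $k(x,x)^{1/2}$.
\end{remark}

\section{Kernels on Function Spaces}\label{sec:function}

This section shows how the criteria are used. Let $\Y$ be a real separable Hilbert space, $T\colon\X\to\Y$ a continuous map and $\lambda$ a non-zero finite measure on $(0,\infty)$. Set
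\begin{equation}\label{eq:radial}
k(x,y)=\int_0^\infty e^{-s\norm{T(x)-T(y)}^2}\,d\lambda(s).
\end{equation}
The SE-$T$ kernel of \cite{WD} has $\lambda=\delta_{1/2}$, and the IMQ-$T$ kernel has $d\lambda=(\pi s)^{-1/2}e^{-s}ds$. Both are characteristic as soon as $T$ is injective \cite{WD}.

\begin{theorem}\label{thm:radial}
The kernel \eqref{eq:radial} metrises weak convergence if and only if $T$ is a homeomorphism onto its image.
\end{theorem}

The identity qualifies. So does the map $T(x)=(x,x^2)$ from $L^4([0,1])$ to $L^2\oplus L^2$ used in \cite{WD}, because convergence in measure together with convergence of $L^4$ norms gives convergence in $L^4$. A bounded linear $T$ qualifies exactly when it is bounded below. In infinite dimensions this rules out every compact operator, and hence the smoothing integral operators of \cite{WD}.

The integral kernels $\int k_0(\langle x,u\rangle,\langle y,u\rangle)\,dN(u)$ of \cite{WD}, where $N$ is a probability measure on an infinite dimensional Hilbert space and $k_0$ is a kernel on $\R$, control no target at all. Indeed, for an orthonormal sequence $(e_n)$ the mean embeddings of $P*\delta_{e_n}$ converge pointwise to that of $P$, by dominated convergence. The sequence $P*\delta_{e_n}$ is not tight, so Theorem \ref{thm:dual}(c) fails.

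Combining Theorem \ref{thm:radial} with the theorem of Aharoni, Maurey and Mityagin \cite{AMM} identifies the function spaces on which translation invariance is compatible with metrisation.

\begin{corollary}\label{cor:banach}
A separable Banach space carries a translation invariant kernel that metrises weak convergence if and only if it is isomorphic to a subspace of $L^0$ of a probability space. In particular $L^p([0,1])$ carries one for $1\le p\le2$, while $C([0,1])$ and $L^p([0,1])$ for $2<p<\infty$ do not.
\end{corollary}

\section{Translation Invariant Kernels}\label{sec:spectral}

Let $\X=\R^d$ and $k(x,y)=\hat\sigma(x-y)$, where $\sigma$ is a finite symmetric measure, the spectral measure, and $\hat\nu(\xi)=\int e^{i\xi\cdot x}d\nu(x)$. Then $\norm{\nu}_k^2=\int|\hat\nu|^2d\sigma$. Metrisation therefore asks whether L\'evy's continuity theorem holds for convergence $\sigma$-almost everywhere. Here signed measures can be removed from Theorem \ref{thm:escape}: if some mass can escape unnoticed, then all of it can.

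\begin{theorem}\label{thm:spectral}
For a translation invariant kernel on $\R^d$ the following are equivalent.
\begin{enumerate}
\item[(a)] The kernel metrises weak convergence.
\item[(b)] The measure $\sigma$ has full support, and there is no escaping sequence $(Q_n)$ and $P\in\PP$ with $\hat Q_n\to\hat P$ $\sigma$-almost everywhere.
\item[(c)] The measure $\sigma$ has full support, and for every $P\in\PP$ there is an $h\in\Hk$ with $Ph>\limsup_{|x|\to\infty}h(x)$.
\end{enumerate}
\end{theorem}

The reduction rests on an observation of Ruzsa and Sz\'ekely \cite{RS}, that a signed measure of positive mass becomes positive after a suitable convolution. It yields tests that are easy to apply.

\begin{corollary}\label{cor:spectral}
Suppose $\sigma$ has full support. All balls below are centred at the origin.
\begin{enumerate}
\item[(i)] Suppose there is a $c<1$ such that every ball carries a probability measure $\pi\ll\sigma$ with $\limsup_{|x|\to\infty}\operatorname{Re}\hat\pi(x)\le c$. Then $k$ metrises weak convergence.
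\item[(ii)] Suppose the normalised restriction $\pi$ of $\sigma$ to some ball has $\limsup_{|x|\to\infty}\hat\pi(x)=1$. Then $k$ does not metrise weak convergence.
\item[(iii)] Suppose $\sigma'$ is the spectral measure of a metrising kernel and $\sigma'\ll\sigma$ on some ball. Then $k$ metrises weak convergence.
\end{enumerate}
\end{corollary}

By the Riemann--Lebesgue lemma, (i) applies whenever the absolutely continuous part of $\sigma$ charges every ball, whatever the singular part may be. By almost periodicity, (ii) applies whenever $\sigma$ is purely atomic near the origin. One might hope to sharpen conditions like these until they meet. The next section shows that no Borel condition can be both necessary and sufficient.

\section{The Complexity of Metrisation}\label{sec:complexity}

Each exact criterion above quantifies over all measures of some kind. The familiar conditions on kernels, such as decay, smoothness, integrability or full spectral support, are simpler. They are built from the values of the kernel by countably many limits and logical operations.

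\begin{definition}
A property is Borel on a class $\mathcal{C}$ of kernels if the set of kernels in $\mathcal{C}$ that have it lies in the $\sigma$-algebra generated by the maps $k\mapsto k(x,y)$, $x,y\in\X$.
\end{definition}

A \emph{tree} is a set of finite sequences of natural numbers that is closed under taking initial segments. A \emph{branch} is an infinite sequence whose finite initial segments all lie in the tree, and a tree without a branch is \emph{well founded}. Identified with their indicator functions, the trees form a compact metrisable space. The well founded trees form a complete coanalytic subset, which in particular is not Borel \cite[Sections 27.A and 32.B]{Kechris}. We encode this set in kernels.

\begin{theorem}\label{thm:polish}
On every non-compact Polish space there is a uniformly bounded family of characteristic kernels $k_\tau$, indexed by the trees, such that $\tau\mapsto k_\tau(x,y)$ is continuous for all $x,y$ and
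\[
k_\tau\text{ metrises weak convergence}\iff\tau\text{ is well founded}.
\]
\end{theorem}

\begin{theorem}\label{thm:stationary}
On every non-zero real separable Hilbert space, in particular on $\R^d$ and $L^2([0,1])$, the kernels in Theorem \ref{thm:polish} can be chosen translation invariant and real analytic.
\end{theorem}

In both constructions a distant point is attached to each sequence $t\in\tau$. The kernel is arranged so that this point imitates a measure of mass $1-2^{-|t|-1}$, spread over locations labelled by the initial segments of $t$. Along a branch these measures converge to a probability measure, which is the limit forbidden by Theorem \ref{thm:escape}. Without a branch, K\"onig's lemma shows that the imitation is always detected.

Making a point imitate a measure is a device from Choquet theory \cite{BdL}. To do it translation invariantly we use a generalised Riesz product \cite{AN}, modelled on the weak limits of powers of rank one transformations \cite{JPRR}. The use of trees to exclude simple criteria follows the theorem of Kaufman and Solovay on sets of uniqueness, see \cite{KL}.

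\begin{corollary}\label{cor:complexity}
\leavevmode
\begin{enumerate}
\item[(i)] Metrisation is Borel on the class of all kernels on $\X$ if and only if $\X$ is compact. It is not Borel on the real analytic, translation invariant, characteristic kernels on any non-zero separable Hilbert space.
\item[(ii)] For any family of kernels depending in a jointly Borel way on a parameter in a Polish space, the set of metrising parameters is coanalytic. For the families $(k_\tau)$ it is complete coanalytic.
\item[(iii)] If $\X$ is not compact and $\mathcal{S}\subset\PP$ is $\sigma$-compact, some characteristic kernel controls every $P\in\mathcal{S}$ but does not metrise weak convergence. On a Hilbert space it can be chosen translation invariant and real analytic.
\end{enumerate}
\end{corollary}

So the quantifier over measures in Theorems \ref{thm:escape} and \ref{thm:spectral} cannot be eliminated. By (iii), no moment condition can restrict the targets that need checking either. For example, some real analytic, translation invariant, characteristic kernel on $\R$ controls every law with $\int\log(1+|x|)\,dP<\infty$ and still fails to metrise weak convergence.

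\section{Conclusion}\label{sec:conclusion}

A characteristic kernel on a Polish space can fail to metrise weak convergence in only one way, by mistaking escaping mass for a signed measure of mass one. This condition can be checked directly for the standard kernels on function spaces, and it takes a local spectral form on $\R^d$. Outside compact spaces it has no Borel equivalent, so every Borel condition must give up either necessity or sufficiency.

The results are qualitative. They give no rate at which a small MMD forces a small distance $d_w$, and Proposition \ref{prop:test} concerns a distribution-free threshold and not the permutation threshold. We also leave open whether probability measures can replace signed measures in Theorem \ref{thm:escape} for translation invariant kernels in infinite dimensions.

\appendix
\section{Appendix}

\subsection{Results Quoted from the Literature}

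Besides textbook measure theory and the facts recalled in Sections \ref{sec:prelim} and \ref{sec:complexity}, we use the following.
\begin{enumerate}
\item[(Q1)] The kernel $G(x,y)=e^{-\norm{x-y}^2/2}$ on a real separable Hilbert space is ISPD \cite[Theorem 3.1]{ZGD}.
\item[(Q2)] A translation invariant kernel on $\R^d$ is characteristic if and only if its spectral measure has full support \cite[Theorem 9]{SGFSL}.
\item[(Q3)] A Banach space that is uniformly homeomorphic to a subset of a Hilbert space is isomorphic to a subspace of $L^0$ of a probability space \cite{AMM}. Such a space has cotype $2$, which $C([0,1])$ and $L^p([0,1])$, $p>2$, do not \cite[Chapter 8]{BL}. This is needed only for Corollary \ref{cor:banach}.
\end{enumerate}

\subsection{Proofs for Sections \ref{sec:prelim} and \ref{sec:char}}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:test}}]
The error $W=\Phi_k(\bar P_n-\bar Q_n-P+Q)$ is centred and $\E\norm{W}^2\le2\kappa/n$. By Markov's inequality the rejection probability is at most $\alpha+\alpha n\norm{P-Q}_k^2/(2\kappa)$. This gives the level. Put $\delta(\varepsilon)=\inf\{\norm{P-Q}_k\colon d_w(P,Q)\ge\varepsilon\}$. If $k$ does not control $P$, then $\delta(\varepsilon)=0$ for some $\varepsilon>0$, and the same bound gives the last claim. If $k$ controls $P$, then $\delta(\varepsilon)>0$. For large $n$ acceptance then forces $\norm{W}\ge\delta(\varepsilon)/2$, which has probability at most $8\kappa/(n\delta(\varepsilon)^2)$.
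\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:escape}}]
Suppose $k$ metrises weak convergence. Constant sequences show that it is characteristic. Let $\norm{Q_n-\nu}_k\to0$ with $Q_n\in\PP$ and $\nu(\X)=1$. Write $\nu=\nu_+-\nu_-$ and $c=\nu_+(\X)\ge1$. The probability measures $P_n=(Q_n+\nu_-)/c$ converge to $\nu_+/c$ in MMD, hence weakly, so they are tight. As $Q_n\le cP_n$, the sequence $(Q_n)$ is tight and does not escape.

Conversely, assume the condition and let $\norm{P_n-P}_k\to0$. It suffices to find a subsequence converging weakly to $P$, because the argument applies equally to every subsequence. Regard $\X$ as a Borel subset of a compact metric space $(\bar\X,d)$, and pass to a subsequence that converges weakly on $\bar\X$. By Skorokhod's representation theorem there are random elements $Z_n\sim P_n$ and $Z$ with $Z_n\to Z$ almost surely in $\bar\X$. Let $A=\{Z\in\X\}$ and $m=\Pr(A)$.

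Suppose $m<1$. Define
\[
\mu_n=\Pr(Z_n\in\cdot\,,A),\qquad\mu=\Pr(Z\in\cdot\,,A),\qquad Q_n=\Pr(Z_n\in\cdot\mid A^c),
\]
so that $P_n=\mu_n+(1-m)Q_n$. On $A$ we have $k(\cdot,Z_n)\to k(\cdot,Z)$ in $\Hk$, so $\norm{\mu_n-\mu}_k\to0$ by dominated convergence. Hence $\norm{Q_n-\nu}_k\to0$ for $\nu=(P-\mu)/(1-m)$, which has mass one. For a compact $K\subset\X$ and $U_r=\{x\in\X\colon d(x,K)<r\}$,
\[
\limsup_nQ_n(U_r)\le\Pr\big(d(Z,K)\le r\mid A^c\big)\longrightarrow\Pr(Z\in K\mid A^c)=0\quad\text{as }r\downarrow0 .
\]
So $(Q_n)$ escapes, contrary to assumption. Therefore $m=1$ and $P_n$ converges weakly on $\X$ to the law of $Z$. That law has the same mean embedding as $P$, so it equals $P$.
\end{proof}

\begin{lemma}\label{lem:lc}
Let $\X$ be locally compact and not compact. A finite signed measure $\nu$ is the $\norm{\cdot}_k$-limit of an escaping sequence if and only if $\nu h\le\limsup_{x\to\infty}h(x)$ for all $h\in\Hk$.
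\end{lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:lc} and Corollary \ref{cor:lc}}]
If $(Q_n)$ escapes and converges to $\nu$, then $\nu h=\lim Q_nh\le\limsup_{x\to\infty}h(x)$, since $h$ is bounded. Conversely, take increasing compact sets $K_n$ whose interiors cover $\X$. The inequality gives $\nu h\le\sup_{x\notin K_n}h(x)$ for all $h\in\Hk$. By the Hahn--Banach theorem $\Phi_k\nu$ lies in the closed convex hull of $\{k(\cdot,x)\colon x\notin K_n\}$. So there is a $Q_n\in\PP$ with $Q_n(K_n)=0$ and $\norm{Q_n-\nu}_k\le1/n$, and $(Q_n)$ escapes. The corollary now follows from Theorem \ref{thm:escape}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:dual}}]
Assume (a) and fix $f$ and $\varepsilon$. There is a $\delta>0$ such that $Qf-Pf\le\varepsilon$ whenever $P\in\KK$, $Q\in\PP$ and $\norm{Q-P}_k<\delta$. Otherwise there would be violating pairs with $\norm{Q_n-P_n}_k\to0$ and, by compactness, $P_n\to P\in\KK$ weakly. Then $Q_n\to P$ in MMD, hence weakly, and $Q_nf-P_nf\to0$, a contradiction.

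The convex subsets
\[
A=\{(\Phi_k(Q-P),Qf-Pf)\colon Q\in\PP,\ P\in\KK\},\qquad B=\{(u,s)\colon\norm{u}<\delta,\ s>\varepsilon\}
\]
of $\Hk\times\R$ are therefore disjoint, and $B$ is open. So some non-zero functional $(u,s)\mapsto\langle g,u\rangle+cs$ is bounded above on $A$ by its infimum over $B$. This infimum must be finite, so $c\ge0$ and it equals $c\varepsilon-\delta\norm{g}$. Since $(0,0)\in A$ we get $\delta\norm{g}\le c\varepsilon$. Hence $c>0$, and we may take $c=1$. Choosing $Q=\delta_x$ gives
\[
(f+g)(x)-P(f+g)\le\varepsilon\qquad(x\in\X,\ P\in\KK).
\]
The function $h=\sup(f+g)-g$ satisfies (b).

Assume (b), and let $\Phi_kP_n\to\Phi_kP$ pointwise with $P\in\KK$. The embeddings are bounded in $\Hk$ and the functions $k(\cdot,x)$ span a dense subspace. So $P_nh\to Ph$ for all $h\in\Hk+\R$. With $h$ as in (b), $\limsup P_nf\le Ph\le Pf+\varepsilon$. Applying this to $\pm f$ proves (c). Finally (c) implies (a), because convergence in $\Hk$ implies pointwise convergence.
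\end{proof}

\subsection{Proofs for Section \ref{sec:function}}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:radial}}]
We first check the condition of Theorem \ref{thm:escape} for the kernel $G$ on $\Y$. Give the cone $C=\{(y,\rho)\colon\norm{y}\le\rho\}\subset\Y\times\R$ the product of the weak and the usual topology. The sets $\{\rho\le R\}$ are compact and metrisable. So $C$ is locally compact and second countable, and its one-point compactification $\bar C$ is metrisable. The map $\iota(y)=(y,\norm{y})$ is a homeomorphism of $\Y$ onto a Borel subset of $C$, since weak convergence together with convergence of norms implies norm convergence. For $x\in\Y$ the function
\[
F_x(y,\rho)=e^{-\norm{x}^2/2+\langle x,y\rangle-\rho^2/2}=G(x,y)\,e^{-(\rho^2-\norm{y}^2)/2}
\]
is continuous on $C$ and at most $e^{-(\rho-\norm{x})^2/2}$, so it extends continuously by zero to $\bar C$.

Let $(Q_n)$ escape and $\norm{Q_n-\nu}_G\to0$. Along a subsequence the push-forwards $\iota_\#Q_n$ converge weakly to some $\mu$ on $\bar C$. Let $K\subset\Y$ be compact, let $\eta>0$, and take $U$ as in the definition of escape. Writing $U=\iota^{-1}(O)$ with $O$ open in $\bar C$, we get $\mu(\iota K)\le\mu(O)\le\liminf Q_n(U)\le\eta$. By inner regularity $\mu(\iota\Y)=0$, so $\rho>\norm{y}$ holds $\mu$-almost everywhere on $C$.

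Let $\nu'$ be the image of $e^{-(\rho^2-\norm{y}^2)/2}\mu|_C$ under $(y,\rho)\mapsto y$. It is a Borel measure on $\Y$, because the weak and norm Borel sets agree, and $\nu'(\Y)<1$. For every $x$,
\[
\Phi_G\nu(x)=\lim_n(\iota_\#Q_n)F_x=\mu F_x=\Phi_G\nu'(x).
\]
By (Q1), $\nu=\nu'$, so $\nu(\Y)\neq1$. Thus $G$ metrises weak convergence, and by scaling so does $G_s(x,y)=e^{-s\norm{x-y}^2}$ for every $s>0$.

Now let $T$ be a homeomorphism onto its image and $\norm{P_n-P}_k\to0$. We have
\[
\norm{P_n-P}_k^2=\int\norm{T_\#P_n-T_\#P}_{G_s}^2\,d\lambda(s).
\]
Every subsequence has a further subsequence along which the integrand tends to zero for some $s>0$. Hence $T_\#P_n\to T_\#P$ weakly. Every open subset of $\X$ is the preimage of an open subset of $\Y$, so $P_n\to P$ by the portmanteau theorem. Conversely, $T(x_n)\to T(x)$ gives $\norm{\delta_{x_n}-\delta_x}_k\to0$. If $k$ metrises weak convergence this implies $x_n\to x$, so $T$ is injective with a continuous inverse.
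\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:banach}}]
If $k$ is translation invariant and metrising, then $\norm{\delta_x-\delta_y}_k$ depends only on $x-y$ and tends to zero exactly when $x-y$ does. So $x\mapsto k(\cdot,x)$ is a uniform homeomorphism onto its image and (Q3) applies.

Conversely, let $L\colon\X\to L^0(\Omega)$ be an isomorphic embedding, such as the inclusion of $L^p$ given by $p$-stable integrals for $1\le p\le2$. Let $k_1(s,t)=e^{-|s-t|}$ and define $T(x)=k_1(\cdot,Lx)\in L^2(\Omega;\mathcal{H}_{k_1})$. Then $\norm{T(x)-T(y)}^2=2\,\E[1-e^{-|L(x-y)|}]$ depends only on $x-y$ and tends to zero exactly when $x-y$ does. The range of $T$ is separable, and Theorem \ref{thm:radial} applies to the SE-$T$ kernel.
\end{proof}

\subsection{Proofs for Section \ref{sec:spectral}}

The next lemma is due to Ruzsa and Sz\'ekely \cite{RS}. We include a proof of the form we need.

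\begin{lemma}\label{lem:RS}
For every finite signed measure $\nu$ on $\R^d$ of mass one there is a $\gamma\in\PP$ with $\nu*\gamma\in\PP$.
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:RS}}]
Write $\nu=\nu_1+\nu_2$, with $\nu_1$ supported in $\{|x|\le R\}$ and $|\nu_2|(\R^d)\le1/4$. Then $\nu_1(\R^d)\ge3/4$. The function $u(x)=e^{-\varepsilon|x|}$ satisfies $|u(x-y)-u(x)|\le(e^{\varepsilon R}-1)u(x)$ for $|y|\le R$. So $\nu_1*u\ge u/2$ when $\varepsilon>0$ is small. The finite measure $m=\sum_{j\ge0}(2|\nu_2|)^{*j}$ satisfies $|\nu_2|*m\le m/2$. Hence
\[
\nu*u*m\ge\tfrac12u*m-u*|\nu_2|*m\ge0 .
\]
Take $\gamma$ with density proportional to $u*m$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:spectral}}]
Suppose $(Q_n)$ escapes and $\norm{Q_n-\nu}_k\to0$ with $\nu(\R^d)=1$. Take $\gamma$ from Lemma \ref{lem:RS}. The sequence $Q_n*\gamma$ escapes, by dominated convergence. It converges in MMD to the probability measure $\nu*\gamma$, because $|\hat\gamma|\le1$. By Theorem \ref{thm:escape} and (Q2), statement (a) therefore holds if and only if $\sigma$ has full support and no escaping sequence converges in MMD to a probability measure.

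This is (c), by Lemma \ref{lem:lc}. It is also (b). Indeed, bounded almost everywhere convergence implies convergence in $L^2(\sigma)$, which in turn implies almost everywhere convergence along a subsequence.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:spectral}}]
(i) Suppose $(Q_n)$ escapes and $\hat Q_n\to\hat P$ $\sigma$-almost everywhere. Choose $\pi$ on a ball where $\operatorname{Re}\hat P>c$. Then $Q_n(\operatorname{Re}\hat\pi)=\pi(\operatorname{Re}\hat Q_n)\to\pi(\operatorname{Re}\hat P)>c$. But escape gives $\limsup Q_n(\operatorname{Re}\hat\pi)\le c$. So Theorem \ref{thm:spectral}(b) holds.

For (ii) and (iii), fix $\gamma\in\PP$ with $\hat\gamma$ vanishing outside the ball in question, for instance a product of Fej\'er densities. In (ii) there are points with $|x_n|\to\infty$ and $\int|e^{i\xi\cdot x_n}-1|^2d\pi=2-2\hat\pi(x_n)\to0$. So $\gamma*\delta_{x_n}$ escapes and converges to $\gamma$ in MMD. In (iii), if $(Q_n)$ and $P$ violated Theorem \ref{thm:spectral}(b) for $\sigma$, then $(Q_n*\gamma)$ and $P*\gamma$ would violate it for $\sigma'$.
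\end{proof}

\subsection{Proofs for Section \ref{sec:complexity}}

List all finite sequences of natural numbers as $t_1,t_2,\ldots$, each after its proper initial segments. Then $t_1$ is the empty sequence and the length of $t_j$ satisfies $|t_j|\le j-1$. Write $\#t$ for the index of $t$, write $t|s$ for its initial segment of length $s$, and let $[i]=\{1,\ldots,i\}$. Given a tree $\tau$, define measures $p_j$ on $[j]$ by
\[
p_j=\sum_{s=0}^{|t_j|}2^{-s-1}\delta_{\#(t_j|s)}\quad\text{if }t_j\in\tau,\qquad p_j=0\quad\text{otherwise}.
\]
For $t_j\in\tau$ we have $p_j(1)=1/2$, and the total mass is $1-2^{-|t_j|-1}\le1-2^{-j}$.

\begin{lemma}\label{lem:tree}
\leavevmode
\begin{enumerate}
\item[(a)] If $\tau$ has a branch, then a subsequence of $(p_j)$ converges in total variation to a probability measure $p_\infty$ on $\N$.
\item[(b)] If $\tau$ is well founded, then for every sequence $(i_r)_{r\ge1}$ of positive integers and every $C>0$ there is an $R$ with the following property. For every $j$ there is an $r\le R$ such that $p_j([i_r])<1-C2^{-r}$.
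\end{enumerate}
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:tree}}]
(a) For a branch $\omega$, take the indices $j=\#(\omega|s)$, $s\ge0$.

(b) Fix an integer $c\ge1$ with $2^c>2C$. The tree
\[
\tau'=\{t\in\tau\colon\#(t|s)\le i_{s+c}\text{ for all }s\le|t|\}
\]
has finitely many elements of each length and no branch, so it is finite by K\"onig's lemma. Choose $S\ge0$ larger than the length of each of its elements, and put $R=S+c$. If the claim failed for some $j$, then
\[
p_j([i_{s+c}])>1-2^{-s-1}\qquad(0\le s\le S).
\]
The case $s=S$ gives $t_j\in\tau$ and $|t_j|>S$. For each $s\le S$ the atom of mass $2^{-s-1}$ must then lie in $[i_{s+c}]$, that is, $\#(t_j|s)\le i_{s+c}$. So $t_j|S\in\tau'$, contradicting the choice of $S$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:polish}}]
Embed $\X$ homeomorphically in $\ell^2$ by a map $T$, and let $k_*(x,y)=1+G(T(x),T(y))$. This kernel is ISPD by (Q1). If finite positive measures converge to a finite positive measure in $\norm{\cdot}_{k_*}$, then their masses converge and they form a tight sequence. This follows from Theorem \ref{thm:radial} after normalising when the limit is non-zero, and is immediate when the limit is zero.

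Since $\X$ is not compact, it contains a sequence of distinct points with no convergent subsequence. Split it into two infinite sequences $(y_l)$ and $(z_j)$. Let $B_j$ be an open ball about $z_j$, with radius at most $1/j$ and at most a third of the distance from $z_j$ to the other chosen points. These balls are disjoint, contain no $y_l$, and form a locally finite family. Choose continuous $\chi_j\colon\X\to[0,1]$ vanishing outside $B_j$ with $\chi_j(z_j)=1$, and let $\chi=\sum_j\chi_j$. Define probability measures $m_j$ and a linear map $M$ on signed measures by
\[
m_j=\sum_lp_j(l)\delta_{y_l}+\big(1-p_j(\N)\big)\delta_{z_j},\qquad M\nu=(1-\chi)\cdot\nu+\sum_j\nu(\chi_j)\,m_j ,
\]
where $f\cdot\nu$ is the measure with density $f$ with respect to $\nu$. Set
\[
k_\tau(x,y)=\langle\Phi_{k_*}M\delta_x,\Phi_{k_*}M\delta_y\rangle+\sum_j4^{-j}\chi_j(x)\chi_j(y)k_*(x,y).
\]
This is a continuous kernel bounded by $4$. Its value at $(x,y)$ involves at most two of the $p_j$, so it is continuous in $\tau$. Moreover
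\begin{equation}\label{eq:Mnorm}
\norm{\nu}_{k_\tau}^2=\norm{M\nu}_{k_*}^2+\sum_j4^{-j}\norm{\chi_j\cdot\nu}_{k_*}^2 .
\end{equation}
If this vanishes, then every $\chi_j\cdot\nu$ is zero and so $\nu=M\nu=0$. Thus $k_\tau$ is characteristic.

Suppose $\tau$ has a branch, and let $P=\sum_lp_\infty(l)\delta_{y_l}$. By \eqref{eq:Mnorm},
\[
\norm{\delta_{z_j}-P}_{k_\tau}^2=\norm{m_j-P}_{k_*}^2+2\cdot4^{-j}.
\]
This tends to zero along the subsequence of Lemma \ref{lem:tree}(a), although no subsequence of $(\delta_{z_j})$ is tight. So $k_\tau$ does not control $P$.

Suppose $\tau$ is well founded and $\norm{P_n-P}_{k_\tau}\to0$. By \eqref{eq:Mnorm} the sequence $(MP_n)$ is tight, and so is $(\chi_j\cdot P_n)_n$ for each $j$. Choose compact sets $K_r$ with $MP_n(K_r^c)\le4^{-r}$ for all $n$, and put $v_j=\sum_{r\ge1}2^rm_j(K_r^c)$. Then
\begin{equation}\label{eq:vj}
\sum_jP_n(\chi_j)\,v_j\le1\quad\text{for all }n.
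\end{equation}
We claim that $v_j\to\infty$. Choose $i_r$ such that $y_l\notin K_r$ for $l>i_r$. Given $C$, take $R$ from Lemma \ref{lem:tree}(b). For large $j$ we have $z_j\notin K_1\cup\dots\cup K_R$, so $m_j(K_r)\le p_j([i_r])$ for all $r\le R$. The lemma then gives $v_j>C$, proving the claim.

By \eqref{eq:vj}, $\sup_n\sum_{j>J}P_n(\chi_j)\to0$ as $J\to\infty$. Since $P_n\le MP_n+\sum_j\chi_j\cdot P_n$, the sequence $(P_n)$ is tight, and therefore converges weakly to $P$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:stationary}}]
We construct the kernels on $\Z$ and then transfer them to $\R$ and to Hilbert spaces. Finite measures on $\Z$ are identified with summable functions.

\emph{Step 1: the construction on $\Z$.} Define integers, independent of $\tau$, by $D_0=a_1=0$ and, for $j\ge1$,
\[
n_j=4(ja_j+D_{j-1})+4^{j^2},\qquad D_j=j(n_j+a_j)+D_{j-1},\qquad a_{j+1}=D_j+1 .
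\]
Then $(a_j)$ is increasing, $a_j\le n_j/4$, $n_{j+1}\ge4n_j$ and $D_j\ge j$. Let $\mu_j=\sum_lp_j(l)\delta_{a_l}$, which is supported in $[0,a_j]$. Let $\mu_j^{(0)}=\delta_0$. For $m\ge1$ let $\mu_j^{(m)}$ be the $m$-th convolution power of $\mu_j$, and let $\mu_j^{(-m)}$ be its reflection. With the Fej\'er weights $\Lambda_i(x)=(1-|x|/(i+1))_+$, put
\[
w_j=\sum_{|m|\le j}\Lambda_j(m)\,\delta_{mn_j}*\mu_j^{(m)},\qquad\psi_{i,j}=\Lambda_i*w_{i+1}*\dots*w_j\quad(0\le i\le j).
\]
These functions are even and non-negative. Since $w_j\ge\delta_0$ we have $\psi_{i,j}\ge\Lambda_i$. By induction $\psi_{i,j}$ vanishes outside $[-D_j,D_j]$. For $i<j$,
\begin{equation}\label{eq:blocks}
\psi_{i,j}(x)=\sum_{|m|\le j}\Lambda_j(m)\,\big(\mu_j^{(m)}*\psi_{i,j-1}\big)(x-mn_j),
\end{equation}
and the $m$-th term vanishes unless $|x-mn_j|\le ja_j+D_{j-1}\le n_j/4$. So at most one term is non-zero, and $\psi_{i,j}(x)=\psi_{i,j-1}(x)$ for $|x|\le n_j/2$. Hence $\psi_i=\lim_j\psi_{i,j}$ exists, and
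\begin{equation}\label{eq:stable}
\psi_i(x)=\psi_{i,j'}(x)=\psi_{i,j}(x)\qquad(i\le j\le j',\ |x|\le n_{j+1}/2).
\end{equation}
In particular $\psi_{i,j}(0)=\psi_i(0)=1$. Put $\varphi=\psi_0$ and $k(x,y)=\varphi(x-y)$. Each value of $\varphi$ involves finitely many $p_j$, so it is continuous in $\tau$.

\emph{Step 2: the spectral measure.} Write $e^{in_j\theta}\hat\mu_j(\theta)=\rho e^{i\alpha}$, where $0\le\rho\le1-2^{-j}$. Then $\hat w_j(\theta)=\sum_m\Lambda_j(m)\rho^{|m|}e^{im\alpha}$ is a Fej\'er mean of the Poisson kernel with parameter $\rho$. Therefore
\begin{equation}\label{eq:positive}
\hat w_j(\theta)\ge\frac{1-\rho}{1+\rho}\ge2^{-j-1}.
\end{equation}
Also $\hat\Lambda_i\ge0$. So $\sigma_{i,j}=\hat\psi_{i,j}\,d\theta/2\pi$ is a symmetric probability measure on the circle with Fourier coefficients $\psi_{i,j}$. As $j\to\infty$ it converges weakly to a probability measure $\sigma_i$ with coefficients $\psi_i$. Thus $\psi_{i,j},\psi_i\le1$, and $k$ is a kernel with spectral measure $\sigma=\sigma_0$.

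The function $g_i=\hat\Lambda_i/(\hat w_1\cdots\hat w_i)$ is continuous and $\sigma_{i,j}=g_i\cdot\sigma_{0,j}$. In the limit $\sigma_i=g_i\cdot\sigma$, so $P\psi_i=\int\hat Pg_i\,d\sigma$ for every $P$. Consequently
\begin{equation}\label{eq:testfunctions}
\norm{P_n-P}_k\to0\quad\text{implies}\quad P_n\psi_i\to P\psi_i\text{ for every }i.
\end{equation}

Next we show that $\sigma$ has full support. Let $L=n_{j+1}/2$ and fix $\theta_0$. By \eqref{eq:stable} and \eqref{eq:positive},
\[
\int\hat\Lambda_L(\theta-\theta_0)\,d\sigma(\theta)=\int\hat\Lambda_L(\theta-\theta_0)\,d\sigma_{0,j}(\theta)\ge\prod_{l=1}^j2^{-l-1}\ge2^{-(j+1)^2}.
\]
The Fej\'er kernel satisfies $\hat\Lambda_L(\theta)\le1/(L\sin^2(\theta/2))$. If $\sigma$ vanished near $\theta_0$, the left side would be $O(4^{-(j+1)^2})$ as $j\to\infty$, which is impossible. So $\sigma$ has full support and $k$ is characteristic.

\emph{Step 3: trees with a branch.} For $|y|\le n_j/2$, equations \eqref{eq:blocks} and \eqref{eq:stable} give
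\[
k(y,-n_j)=\varphi(n_j+y)=\frac{j}{j+1}\,(\mu_j*\psi_{0,j-1})(y).
\]
Along the subsequence of Lemma \ref{lem:tree}(a), $\mu_j$ converges in total variation to $P=\sum_lp_\infty(l)\delta_{a_l}$. Also $\psi_{0,j-1}\to\varphi$ pointwise and boundedly. So the mean embeddings of $\delta_{-n_j}$ converge pointwise to $P*\varphi=\Phi_kP$. These Dirac measures do not converge weakly. By Theorem \ref{thm:dual}, $k$ does not control $P$.

\emph{Step 4: well founded trees.} The main estimate is
\begin{equation}\label{eq:key}
\psi_i(x)^2\le p_j([i])\qquad\text{whenever }1\le i<j\text{ and }n_j/2<|x|\le n_{j+1}/2 .
\end{equation}
For such $x$ we have $\psi_i(x)=\psi_{i,j}(x)$, and a non-zero term in \eqref{eq:blocks} must have $m\ne0$. If $t_j\notin\tau$ there is no such term, and \eqref{eq:key} holds. If $t_j\in\tau$, then Fourier inversion and $|\hat\mu_j|^{|m|}\le|\hat\mu_j|$ give $\psi_i(x)\le\int|\hat\mu_j|\,d\sigma_{i,j-1}$. By the Cauchy--Schwarz inequality,
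\[
\psi_i(x)^2\le\int|\hat\mu_j|^2\,d\sigma_{i,j-1}=\sum_{l,l'\le j}p_j(l)\,p_j(l')\,\psi_{i,j-1}(a_l-a_{l'}).
\]
For $i<l\le j$ we have $D_{l-1}<a_l\le n_l/2$. By \eqref{eq:stable} this gives $\psi_{i,j-1}(\pm a_l)=\psi_{i,l-1}(\pm a_l)=0$. Since $a_1=0$, the pairs $(1,l)$ and $(l,1)$ with $l>i$ contribute nothing to the sum. Let $\beta=p_j([i])$ and $\beta'=p_j(\N\setminus[i])$. As $p_j(1)=1/2$, those pairs have total weight $\beta'$. So the sum is at most $(\beta+\beta')^2-\beta'\le\beta$, proving \eqref{eq:key}.

Now let $\tau$ be well founded and $\norm{P_n-P}_k\to0$. Since $\psi_i\ge\Lambda_i\to1$ pointwise, we can choose $i_r\ge1$ with $P(1-\psi_{i_r})\le4^{-r}$. Fix $C>0$, take $R$ from Lemma \ref{lem:tree}(b) with the constant $2C$, and set
\[
V=\sum_{r=1}^R2^r(1-\psi_{i_r}).
\]
Then $V\ge0$, and $P_nV\to PV\le1$ by \eqref{eq:testfunctions}. All but finitely many $x$ satisfy $n_j/2<|x|\le n_{j+1}/2$ for some $j>\max_{r\le R}i_r$. For such $x$, the lemma and \eqref{eq:key} provide an $r\le R$ with
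\[
1-\psi_{i_r}(x)\ge\tfrac12\big(1-\psi_{i_r}(x)^2\big)>C2^{-r}.
\]
Hence $\{V\le C\}$ is a finite set, and $\limsup_nP_n(V>C)\le1/C$ by Markov's inequality. As $C$ is arbitrary, $(P_n)$ is tight and converges weakly to $P$. So $k$ metrises weak convergence on $\Z$ exactly when $\tau$ is well founded.

\emph{Step 5: from $\Z$ to $\R$.} Let $u$ be either $\Gamma(x)=e^{-x^2/2}$ or $\Delta(x)=(1-|x|)_+$. The Poisson summation formula gives
\begin{equation}\label{eq:poisson}
\sum_{m\in\Z}u(x-m)e^{im\theta}=\sum_{l\in\Z}\hat u(\theta+2\pi l)\,e^{i(\theta+2\pi l)x},
\end{equation}
and in both cases $\sum_l\sup_{\theta\in[0,2\pi)}|\hat u(\theta+2\pi l)|<\infty$. Define
\[
\tilde\varphi(x)=\sum_m\varphi(m)\Gamma(x-m),\qquad\tilde k(x,y)=\tilde\varphi(x-y).
\]
Since $0\le\varphi\le1$, the function $\tilde\varphi$ is entire, is bounded on $\R$ uniformly in $\tau$, and has values continuous in $\tau$. Integrating \eqref{eq:poisson} against $\sigma$ on $[0,2\pi)$ shows that $\tilde k$ is a kernel. Its spectral measure $\tilde\sigma$ is $\hat\Gamma$ times the periodic extension of $\sigma$. This has full support, so $\tilde k$ is characteristic, and
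\begin{equation}\label{eq:line}
\norm{\nu}_{\tilde k}^2=\sum_l\int\hat\Gamma(\theta+2\pi l)\,|\hat\nu(\theta+2\pi l)|^2\,d\sigma(\theta).
\end{equation}
For $\nu$ supported on $\Z$ this is at most a constant times $\norm{\nu}_k^2$. So if $k$ fails to metrise weak convergence, then so does $\tilde k$.

Suppose instead that $k$ metrises weak convergence, and let $\norm{P_n-P}_{\tilde k}\to0$. For a probability measure $Q$ on $\R$ define a probability measure on $\Z$ by $Q^\flat(m)=\int\Delta(x-m)\,dQ(x)$. By \eqref{eq:poisson} its Fourier transform is $\sum_l\hat\Delta(\theta+2\pi l)\hat Q(\theta+2\pi l)$. By \eqref{eq:line}, $\hat P_n(\cdot+2\pi l)\to\hat P(\cdot+2\pi l)$ in $L^2(\sigma)$ for each $l$. Summing over $l$ gives $\norm{P_n^\flat-P^\flat}_k\to0$, so $(P_n^\flat)$ is tight. The passage from $Q$ to $Q^\flat$ moves mass by at most one. So $(P_n)$ is tight too, and converges weakly to $P$.

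\emph{Step 6: Hilbert spaces.} Write $\X=\R\oplus\X'$ and $x=(x_1,x')$, where $\X'$ may be zero, and set
\[
k_\tau(x,y)=\big(1+\tilde k(x_1,y_1)\big)\big(1+G(x',y')\big).
\]
These kernels are translation invariant, real analytic, uniformly bounded and pointwise continuous in $\tau$. Let $\nu$ have marginals $\nu_1$ and $\nu'$, and define complex measures on $\X'$ by $\nu_\xi(A)=\int e^{i\xi x_1}1_A(x')\,d\nu$. Then
\[
\norm{\nu}_{k_\tau}^2=\nu(\X)^2+\norm{\nu_1}_{\tilde k}^2+\norm{\nu'}_G^2+\int\big(\norm{\operatorname{Re}\nu_\xi}_G^2+\norm{\operatorname{Im}\nu_\xi}_G^2\big)\,d\tilde\sigma(\xi).
\]
The last integrand is continuous and $\tilde\sigma$ has full support. So if the norm vanishes, (Q1) gives $\nu_\xi=0$ for all $\xi$, and hence $\nu=0$. Thus $k_\tau$ is characteristic.

If $\tau$ is well founded and $\norm{P_n-P}_{k_\tau}\to0$, both marginals of $P_n$ converge weakly, by Step 5 and Theorem \ref{thm:radial}. So $(P_n)$ is tight and converges weakly to $P$. If $\tau$ has a branch, the failure of $\tilde k$ carries over, because $k_\tau=2+2\tilde k$ on $\R\oplus\{0\}$.
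\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:complexity}}]
(i) The map $\tau\mapsto k_\tau$ is measurable for the $\sigma$-algebra generated by evaluations. If metrisation were Borel on a class containing every $k_\tau$, the well founded trees would form a Borel set, which they do not.

If $\X$ is compact, then so is $\PP$. In that case $k$ metrises weak convergence exactly when $\inf\{\norm{P-Q}_k\colon d_w(P,Q)>1/m\}>0$ for every $m$. By continuity each infimum can be taken over a fixed countable dense set of finitely supported measures. This is a Borel condition.

(ii) Let $z$ denote the parameter. The map $(z,P,Q)\mapsto\norm{P-Q}_{k_z}$ is Borel. So the set of $(z,P,P_1,P_2,\ldots)$ with $\norm{P_n-P}_{k_z}\to0$ and $d_w(P_n,P)\not\to0$ is Borel. Its projection, the set of non-metrising parameters, is analytic. For the families $(k_\tau)$ the metrising parameters are the well founded trees.

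(iii) Let $\KK\subset\PP$ be compact. By passing to convergent subsequences in $\KK$, the set of $\tau$ for which $k_\tau$ fails to control some element of $\KK$ is seen to equal
\[
\bigcup_{m\ge1}\ \bigcap_{n\ge1}\ \bigcup_{\substack{P\in\KK,\ Q\in\PP\\ d_w(P,Q)\ge1/m}}\big\{\tau\colon\norm{P-Q}_{k_\tau}<1/n\big\}.
\]
By dominated convergence $\norm{P-Q}_{k_\tau}$ is continuous in $\tau$. So the innermost union is open and the displayed set is Borel. Hence the trees for which $k_\tau$ fails to control some element of $\mathcal{S}$ form a Borel set. It is contained in the set of trees with a branch, which is not Borel, so the inclusion is strict. Any tree in the difference gives the required kernel.
\end{proof}

\end{document}
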